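\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\coNP}{\textsf{coNP}}
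\newcommand{\Ptime}{\textsf{P}}
\newcommand{\arc}{\textup{\textsc{Arc}}}
\newcommand{\lonely}{\textup{\textsc{Lonely}}}
\newcommand{\dist}[1]{\lVert#1\rVert}
\newcommand{\vmax}{v_{\max}}
\newcommand{\eps}{\varepsilon}

\title{Complexity of the lonely runner gap and of gathering runners in an arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n$ runners with distinct positive integer speeds start at the origin of a circular track of length~$1$. Their
\emph{gap of loneliness} $\kappa$ is the largest distance from the origin that all of them keep at some common
time. The Lonely Runner Conjecture states that $\kappa\geq1/(n+1)$. We show that deciding whether
$\kappa\geq1/(n-\lfloor n^\eps\rfloor)$ is \NP-complete for every fixed rational $\eps\in(0,1)$. The proof is a
reduction from the problem of covering the integers by residue classes. We also show that it is \NP-hard to tell
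$\kappa\geq\frac12-\eps$ from $\kappa<n^{-1+\eps}$, so that the trivial approximation factor $n$ has the optimal
exponent. More generally, for every fixed rational arc of positive length that avoids the origin, it is
\NP-complete to decide whether all runners are ever in the arc together. Unless $\Ptime=\NP$, this rules out the
polynomial algorithm asked for by Dumitrescu and Tóth. Under the Strong Exponential Time Hypothesis, the exponent
of the largest speed in the running time of their pseudo-polynomial algorithm cannot be lowered.
\end{abstract}

\section{Introduction}

For a set $V$ of $n$ positive integers, the \emph{gap of loneliness} (also called the maximum loneliness) is
\[
\kappa(V)\coloneqq\max_{t\in\R}\ \min_{v\in V}\ \dist{vt},
\]
where $\dist{x}$ is the distance from $x$ to the nearest integer. The Lonely Runner Conjecture of
Wills~\cite{Wil67} and Cusick~\cite{Cus73} asserts that $\kappa(V)\geq1/(n+1)$. The parameter $\kappa(V)$ also
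governs view obstruction by cubes, and it bounds the chromatic numbers of distance graphs and the densities of sets
with missing differences; see the survey of Perarnau and Serra~\cite{PS}. Recent computer-assisted work treats the
conjecture for $n\leq14$~\cite{ST26,All26}.

This paper is about finding $\kappa(V)$ for a given $V$. The inequality $\kappa(V)\geq\delta$ says that at some
time all runners are in the arc $[\delta,1-\delta]$. Dumitrescu and Tóth~\cite{DT} studied this question for
arbitrary arcs (their Question~4), together with five related ones. They solved it with $O(n^2\vmax)$ operations,
where $\vmax$ is the largest speed~\cite[Thm.~7]{DT}, and the survey gives the same bound for checking the
conjecture on a given set~\cite[Sect.~3.1]{PS}. This is exponential in the number of digits of the speeds.
Dumitrescu and Tóth write:
\begin{quote}\small
``Designing algorithms for Questions 4--9 that run in polynomial time, i.e., in time polynomial in the bit
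complexity of the input, [\dots], is left open.''
\end{quote}

We know of no earlier hardness result for $\kappa$ or for these questions. The closest results are the
\NP-completeness of simultaneous Diophantine approximation, due to Lagarias~\cite{Lag85}, and that of simultaneous
incongruences, due to Stockmeyer and Meyer~\cite{SM73}; Eisenbrand and Hähnle~\cite{EH13} used the former for a
problem on the meeting of arithmetic progressions. In such problems the input may restrict the range of the unknown
or give each constraint its own offset. Runners offer neither possibility: time is an unrestricted real number, and
all runners have the same starting point and the same target arc. Close to the conjectured bound there is a further
difficulty. At the threshold $1/N$, already $N-1$ runners are used up by the standard way of making the set of good
times finite, so there is room for only one such device.

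\paragraph{Main results.}
Let $\eps\in(0,1)$ be a fixed rational number.
\begin{itemize}[leftmargin=1.4em]
\item \textbf{Theorem~\ref{thm:main}.} Deciding whether $\kappa(V)\geq1/(n-\lfloor n^\eps\rfloor)$ is \NP-complete.
\item \textbf{Theorem~\ref{thm:gap}.} For all fixed rationals $0<\alpha<\beta<1$, it is \NP-hard to distinguish
sets $V$ whose runners are at some time all in $[\alpha,\beta]$ from sets with $\kappa(V)<n^{-1+\eps}$.
\end{itemize}
Together, the two reductions show that deciding $\kappa(V)\geq1/g(n)$ is \NP-complete for every efficiently
computable integer function $g$ with $3\leq g(n)\leq n-n^\eps$ for large $n$ (Corollary~\ref{cor:all}). This range
is nearly the largest possible: for $g(n)=2$ the problem is polynomial, and for $g(n)\geq n+1$ the conjecture says
that the answer is always yes. Moreover, $\kappa(V)$ is \NP-hard to approximate within $n^{1-\eps}$, whereas the
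factor $n$ is trivial (Corollary~\ref{cor:approx}).

The first reduction uses $N$ ``clock'' runners, which are all at distance at least $1/N$ from the origin only
during very short time windows. Up to sign, the windows are numbered by the integers. One further runner suffices
to spoil exactly the windows whose numbers lie in a prescribed residue class. Hence a good time remains iff the
prescribed classes fail to cover $\Z$. The Chinese remainder theorem stores a whole truth assignment in the number
of the window, which is why one clock is enough.

\paragraph{Track runners.}
For rational data, Questions~4 and~5 of~\cite{DT} are \NP-complete, Question~6 is \coNP-complete, and Question~8
is \coNP-hard (Corollary~\ref{cor:track}). These are all the questions for which~\cite{DT} obtains
pseudo-polynomial algorithms. Under the Strong Exponential Time Hypothesis, the factor $\vmax$ in the bound
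$O(n^2\vmax)$ cannot be replaced by $\vmax^{1-\eps}$, even at the price of any polynomial in the input size
(Corollary~\ref{cor:fine}). We do not treat Questions~7 and~9, in which the starting points or the speeds are to be
chosen.

\paragraph{Organisation.}
Section~\ref{sec:prelim} fixes the notation and the decision problems, and Section~\ref{sec:upper} places them in
\NP. Section~\ref{sec:lower} contains the reduction from covering. Section~\ref{sec:gap} deals with fixed arcs,
approximation and the questions of~\cite{DT}. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Let $\N=\{0,1,2,\dots\}$. The fractional part of a real number $x$ is $\{x\}$. For reals, $x\equiv y$ without a
modulus means $x-y\in\Z$. Congruences between integer vectors hold in every coordinate, $w\cdot y$ is the scalar
product, and $|y|_\infty$ is the maximum norm. Logarithms written $\log$ have base~$2$.

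\paragraph{Runners.}
A \emph{speed set} is a finite non-empty set $V$ of positive integers; we put $n\coloneqq|V|$ and
$\vmax\coloneqq\max V$. At time $t$, the runner with speed $v$ is at the position $\{vt\}$. The \emph{loneliness}
at time $t$ is
\[
\lambda_V(t)\coloneqq\min_{v\in V}\dist{vt}.
\]
The function $\lambda_V$ is continuous, even and $1$-periodic, and its maximum is $\kappa(V)$. We say that $V$
\emph{gathers in} an interval $A\subseteq[0,1]$ if there is a $t$ with $\{vt\}\in A$ for all $v\in V$. Thus, for
$0<\delta\leq\frac12$, we have $\kappa(V)\geq\delta$ iff $V$ gathers in $[\delta,1-\delta]$.

\begin{example}[running example]\label{ex:running}
Let $V=\{1,2,6,8\}$, and let us find the times $t\in[0,\frac12]$ with $\lambda_V(t)\geq\frac14$. The speeds $1$
and $2$ restrict $t$ to $[\frac14,\frac38]$. The speed $6$ leaves $[\frac14,\frac7{24}]$ and the point $\frac38$.
The speed $8$ then leaves only $[\frac9{32},\frac7{24}]$, an interval of length $\frac1{96}$. It contains
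$t=\frac27$, when the runners are at $\frac27,\frac47,\frac57,\frac27$.
\end{example}

\paragraph{Encodings and the problems.}
Integers are given in binary and rationals as pairs of integers. We consider
\begin{quote}
\arc: given a speed set $V$ and rationals $0<\alpha\leq\beta<1$, does $V$ gather in $[\alpha,\beta]$?
\end{quote}
This is Question~4 of~\cite{DT} for rational data: rational speeds become integers after rescaling time, and an arc
containing the origin is a trivial yes-instance. For an integer-valued function $g$ that is computable in time
polynomial in $n$, we also consider
\begin{quote}
$\lonely_g$: given a speed set $V$ with $n$ elements, is $g(n)\,\kappa(V)\geq1$?
\end{quote}

\paragraph{Hypotheses.}
Two corollaries use standard strengthenings of $\Ptime\neq\NP$~\cite{IP01,IPZ01}. By the sparsification
lemma~\cite{IPZ01}, the \emph{Exponential Time Hypothesis} (ETH) implies that 3-SAT with $k$ variables and $l$
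clauses cannot be solved in time $2^{o(k+l)}$. The \emph{Strong Exponential Time Hypothesis} (SETH) says that for
every $\eps>0$ there is an $\omega$ such that $\omega$-SAT with $k$ variables cannot be solved in time
$2^{(1-\eps)k}k^{O(1)}$.

\section{Witness times and the upper bound}\label{sec:upper}

The facts in this section are standard; see~\cite[Sect.~2 and~3.1]{PS} and~\cite[Sect.~4]{Kra}. The proofs are
included because we need arbitrary arcs, both closed and open.

\begin{lemma}[witness times]\label{lem:witness}
Let $V$ be a speed set, and call the numbers $(\alpha+h)/v$ and $(\beta+h)/v$, for $v\in V$ and integers
$0\leq h<v$, \emph{events}.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item If $0<\alpha\leq\beta<1$ and $V$ gathers in $[\alpha,\beta]$, then it does so at an event.
\item If $0\leq\alpha<\beta\leq1$ and $V$ gathers in $(\alpha,\beta)$, then it does so at the midpoint of two
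events.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G$ be the set of gathering times in $[0,1]$; it contains neither $0$ nor $1$. In~(a), $G$ is closed. At its
least element some runner is at $\alpha$, since otherwise the time could be decreased. In~(b), $G$ is open. At the
left end of a component of $G$ some runner enters the arc, and at the right end some runner leaves it. So both ends
are events.
\end{proof}

\begin{proposition}[upper bound]\label{prop:upper}
\arc{} and $\lonely_g$ are in \NP. Every speed set satisfies $1/(2n)\leq\kappa(V)\leq\frac12$, and
$\kappa(V)=\frac12$ can be tested in polynomial time.
\end{proposition}
\begin{proof}
An event has polynomially many bits, and the positions of the runners at a rational time can be computed exactly.
So \arc{} is in \NP{} by Lemma~\ref{lem:witness}(a). An instance of $\lonely_g$ is a no-instance if $g(n)<2$, and
otherwise it is an instance of \arc.

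For $\delta<1/(2n)$, each runner is within $\delta$ of the origin for a fraction $2\delta<1/n$ of the time, so at
some time none of them is. This gives $\kappa(V)\geq1/(2n)$. Finally, dividing all speeds by their greatest common
divisor does not change $\kappa$. If that divisor is $1$ and $vt\equiv\frac12$ for all $v\in V$, then $2t\in\Z$,
and so all speeds are odd. Conversely, odd speeds have $\lambda_V(\frac12)=\frac12$.
\end{proof}

\section{The lower bound}\label{sec:lower}

We first recall how satisfiability is expressed by residue classes (Proposition~\ref{prop:cover}). We then analyse
the clock (Lemma~\ref{lem:clock}), add one runner for each class (Construction~\ref{con:runners}), and prove that
the result behaves as intended (Lemma~\ref{lem:key}).

\begin{definition}[covering]
A \emph{covering instance} $I$ consists of distinct pairs of integers $(r_1,b_1),\dots,(r_m,b_m)$ with $m\geq1$,
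$b_i\geq2$ and $0\leq r_i<b_i$. It \emph{covers} $\Z$ if the union of the classes $r_i+b_i\Z$ is~$\Z$.
\end{definition}

The next proposition is the encoding of Stockmeyer and Meyer~\cite{SM73}. For us it matters that the moduli are
small; this form, with one variable per prime, is written out by Best, Devillers, Jan\v{c}ar and
O\v{s}\v{t}\'{a}dal~\cite[Prop.~4.2]{BDJO26}. We allow several variables per prime, which is needed for
Corollary~\ref{cor:fine}(b). Formulas are assumed to have at least one clause, and no clause is empty, tautological
or repeated.

\begin{proposition}[cf.\ \cite{SM73,BDJO26}]\label{prop:cover}
Let $\varphi$ be a CNF formula with $l$ clauses of at most $\omega$ literals each. Let its variables be partitioned
into blocks $X_1,\dots,X_f$, and let $p_1,\dots,p_f$ be distinct primes with $2^{|X_j|}\leq p_j\leq P$. In time
polynomial in $P^\omega$ and the size of $\varphi$, one can compute a covering instance $I$ such that:
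\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item $I$ covers $\Z$ iff $\varphi$ is unsatisfiable;
\item all moduli are at most $P^\omega$ and divide $p_1\cdots p_f$;
\item $m\leq fP+lP^\omega$, and even $m\leq fP+l$ if all blocks are single variables.
\end{enumerate}
\end{proposition}
\begin{proof}
Number the assignments of $X_j$ by $0,1,\dots,2^{|X_j|}-1$. First take the pairs $(r,p_j)$ with
$2^{|X_j|}\leq r<p_j$. An integer $x$ outside these classes describes an assignment of all variables, the number
$x\bmod p_j$ giving its part on $X_j$. By the Chinese remainder theorem, every assignment is described by some~$x$.

Next consider a clause and the at most $\omega$ blocks that it meets. Each assignment of these blocks corresponds
to one residue class modulo the product of their primes. Take the classes of the assignments that falsify the
clause. There are at most $P^\omega$ of them, and only one if the blocks are single variables. Do this for every
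clause and delete duplicates. An integer avoids all the chosen classes iff it describes a satisfying assignment.
\end{proof}

For a 3-CNF formula $\varphi$ with $k$ variables and $l$ clauses, let $I(\varphi)$ be the instance obtained from
single-variable blocks and the first $k$ primes. Since the $k$-th prime is $O(k\log k)$, it has
\begin{equation}\label{eq:size}
m=O(k^2\log k)+l\qquad\text{and}\qquad\max_ib_i=O(k^3\log^3k).
\end{equation}

\paragraph{The clock.}
For an integer $N\geq4$ put
\[
Q\coloneqq2N-1,\qquad\tau\coloneqq\frac2Q,\qquad U_N\coloneqq\{1,2,\dots,N-2\}\cup\{2N-2,\,2N\}.
\]
The set $U_N$ has $N$ elements, $\tau>1/N$, and $U_4$ is the set of Example~\ref{ex:running}. Without the speed
$2N$, the set belongs to a family of Kravitz, who showed that its gap is $\tau$~\cite[Thm.~5.1]{Kra}; accelerating
a runner of $\{1,\dots,N-1\}$ in this way goes back to Goddyn and Wong~\cite{GW06}. What we need in addition is
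that all times of loneliness at least $1/N$ are within $O(N^{-3})$ of $\pm\tau$.

\begin{lemma}[the clock]\label{lem:clock}
\leavevmode
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item $\lambda_{U_N}(\tau)=\tau$.
\item If $\lambda_{U_N}(\theta)\geq1/N$, then $\theta\equiv\tau+\xi$ or $-\theta\equiv\tau+\xi$ for some $\xi$ with
$|\xi|\leq\dfrac1{2N(N-1)Q}$.
\end{enumerate}
\end{lemma}

\noindent\emph{Idea.} The speed $N-1$ is missing, so $\theta$ must be close to a fraction with denominator $N-1$.
The speed $2N-2$ keeps $\theta$ from being too close to it, and the small speeds tolerate this deviation
essentially only for the numerators $\pm1$. The speed $2N$ removes the boundary cases.

\begin{proof}
(a) For $1\leq u\leq N-2$ we have $2/Q\leq u\tau\leq1-3/Q$. The other two speeds are $Q\pm1$, and
$(Q\pm1)\tau\equiv\pm\tau$.

(b) Suppose that the $N$ points $0,\theta,\dots,(N-1)\theta$ of $\R/\Z$ have pairwise distances at least $1/N$.
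Then they are equally spaced, so $N\theta\in\Z$, which is impossible because $2N\in U_N$. Hence
$\dist{u\theta}<1/N$ for some $1\leq u\leq N-1$, and necessarily $u=N-1$. After replacing $\theta$ by $-\theta$ if
necessary, we may write
\[
(N-1)\theta=a-\eta,\qquad a\in\Z,\qquad\frac1{2N}\leq\eta<\frac1N;
\]
the lower bound on $\eta$ holds because $2N-2\in U_N$.

If $d\coloneqq\gcd(a,N-1)>1$, then $u=(N-1)/d$ lies in $U_N$ and has $\dist{u\theta}\leq\eta/d<1/N$. So $d=1$, and
there is a $u\in\{1,\dots,N-2\}$ with $ua\equiv1\pmod{N-1}$. For this $u$,
\[
u\theta\equiv\frac{1-u\eta}{N-1}.
\]
The right-hand side is positive, so it must be at least $1/N$. This means $u\eta\leq1/N$, whence $u\leq2$. If
$u=2$, then $\eta=1/(2N)$ and $2\theta\equiv1/N$, so $2N\theta\in\Z$, which is again impossible.

Thus $u=1$, and after subtracting an integer we have $\theta=(1-\eta)/(N-1)$. From $\eta\geq1/(2N)$ we get an upper
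bound on $\theta$. From $\eta<1/N$ we get $2N\theta>2$, and then $2N\theta\geq2+1/N$ because $2N\in U_N$.
Altogether,
\[
\tau-\frac1{2N^2Q}=\frac{2N+1}{2N^2}\ \leq\ \theta\ \leq\ \frac{2N-1}{2N(N-1)}=\tau+\frac1{2N(N-1)Q}.\qedhere
\]
\end{proof}

\begin{construction}[the speed set $V(I,N,s)$]\label{con:runners}
Let $I$ be a covering instance with $m$ pairs, let $B$ be the least common multiple of its moduli, and let
$N\geq2\max_ib_i$ and $s\geq m$ be integers. For $1\leq i\leq m$ put
$h_i\coloneqq\lfloor(r_iQ+2)/b_i\rfloor$, and let $j_i\in\{0,\dots,Q-1\}$ be the solution of
$2j_i\equiv-h_i\pmod Q$. The set $V(I,N,s)$ consists of
\begin{itemize}[leftmargin=1.4em,itemsep=1pt]
\item the $N$ \emph{clock speeds} $Bu$, for $u\in U_N$;
\item the $m$ \emph{test speeds} $w_i\coloneqq B\,(j_i+1/b_i)$;
\item the $s-m$ \emph{padding speeds} $B(1+\ell Q)$, for $2\leq\ell\leq s-m+1$.
\end{itemize}
\end{construction}

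These $N+s$ positive integers are distinct. Indeed, the clock speeds are multiples of $B$ that are at most $2NB$,
the padding speeds are larger multiples of $B$, and the test speeds are not multiples of $B$. Also, $w_i$
determines $b_i$ and $j_i$, hence $h_i\in\{0,\dots,Q-1\}$, and hence $r_i$, because $Q>b_i$. If $s=m$, the largest
speed is $2NB$.

\paragraph{How the runners work.}
By Lemma~\ref{lem:clock}, the clock speeds leave only the times $\pm t$ with
\begin{equation}\label{eq:window}
t=\frac{x+\tau+\xi}B,\qquad x\in\Z,\qquad|\xi|\leq\frac1{2N(N-1)Q}.
\end{equation}
Changing $x$ moves the test runners and leaves the others in place; such a move is known as a
pre-jump~\cite{BGGST98}. At the time~\eqref{eq:window} we have
$w_it=j_ix+x/b_i+2j_i/Q+2/(b_iQ)+(j_i+1/b_i)\xi$. As $2j_i/Q\equiv-h_i/Q$, this gives
\begin{equation}\label{eq:test}
w_it\equiv\frac{x-r_i}{b_i}+e_i+\Big(j_i+\frac1{b_i}\Big)\xi,
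\qquad\text{where}\quad e_i\coloneqq\frac1Q\Big(\frac{r_iQ+2}{b_i}-h_i\Big)\in\Big[0,\frac1Q\Big).
\end{equation}
So, although it started at the origin, the test runner behaves as if it had the offset $-r_i/b_i$.

\begin{lemma}[key lemma]\label{lem:key}
Let $V=V(I,N,s)$.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item If $I$ does not cover $\Z$, then $\kappa(V)\geq\tau>1/N$.
\item If $I$ covers $\Z$, then $\kappa(V)<1/N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $x$ be an integer outside all classes of $I$, and let $t=(x+\tau)/B$. The clock runners are at distance at
least $\tau$ from the origin by Lemma~\ref{lem:clock}(a). The padding runners are at $\tau$, since $Q\tau=2$. For
each $i$ we have $\dist{(x-r_i)/b_i}\geq1/b_i$ and $Q\geq4b_i-1\geq3b_i$. So~\eqref{eq:test} with $\xi=0$ gives
$\dist{w_it}\geq1/b_i-1/Q\geq2/Q=\tau$.

(b) Suppose that $\lambda_V(t)\geq1/N$. Then $\lambda_{U_N}(Bt)\geq1/N$. Since $\lambda_V$ is even,
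Lemma~\ref{lem:clock}(b) allows us to assume that $t$ has the form~\eqref{eq:window}. Choose $i$ with
$x\equiv r_i\pmod{b_i}$. By~\eqref{eq:test} and $j_i+1/b_i\leq Q$,
\[
\dist{w_it}\leq\frac1Q+\frac1{2N(N-1)}\leq\Big(\frac47+\frac16\Big)\frac1N<\frac1N,
\]
where we used $N\geq4$. This is a contradiction. So the maximum of $\lambda_V$ is less than $1/N$.
\end{proof}

\begin{example}[running example, continued]
Take the classes $0\bmod2$ and $1\bmod2$, with $N=4$ and no padding. Then $B=2$, $Q=7$, $(h_1,j_1)=(1,3)$ and
$(h_2,j_2)=(4,5)$, so the test speeds are $7$ and $11$. At the times $t=(x+\frac27)/2$ the positions are as
follows.
\begin{center}\small
\begin{tabular}{@{}cc|cccc|cc@{}}
\toprule
$x$ & $t$ & $v=2$ & $4$ & $12$ & $16$ & $7$ & $11$\\
\midrule
$0$ & $1/7$ & $2/7$ & $4/7$ & $5/7$ & $2/7$ & $0$ & $4/7$\\
$1$ & $9/14$ & $2/7$ & $4/7$ & $5/7$ & $2/7$ & $1/2$ & $1/14$\\
\bottomrule
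\end{tabular}
\end{center}
The speed $7$ spoils the even windows and the speed $11$ the odd ones. Hence
$\kappa(\{2,4,7,11,12,16\})<\frac14$, while the gap is at least $\frac27$ if either test speed is left out.
\end{example}

\begin{theorem}[main result]\label{thm:main}
Let $\eps\in(0,1)$ be rational and $g(n)=n-\lfloor n^\eps\rfloor$. Then $\lonely_g$ is \NP-complete. Consequently,
so is \arc.
\end{theorem}
\begin{proof}
Both problems are in \NP{} by Proposition~\ref{prop:upper}. Given a 3-CNF formula $\varphi$, compute $I(\varphi)$,
and let $n$ be the least integer with $\lfloor n^\eps\rfloor\geq m$ and $g(n)\geq2\max_ib_i$. By~\eqref{eq:size},
$n$ is polynomial in the size of $\varphi$. The set $V=V(I(\varphi),g(n),\lfloor n^\eps\rfloor)$ has exactly $n$
elements. They are at most $O(n^2B)$, and $\log B=O(k\log k)$, so $V$ can be computed in polynomial time. By
Proposition~\ref{prop:cover} and Lemma~\ref{lem:key}, $\varphi$ is satisfiable iff $\kappa(V)\geq1/g(n)$.
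\end{proof}

\begin{remark}[nearly tight sets]
A speed set is \emph{tight} if $\kappa(V)=1/(n+1)$, and describing the tight sets is an open
problem~\cite[Sect.~4]{PS}. Theorem~\ref{thm:main} limits how stable such a description can be. Unless
$\NP=\coNP$, the sets with $\kappa(V)<1/(n-\lfloor n^\eps\rfloor)$ have no characterisation by certificates that
can be verified in polynomial time.
\end{remark}

\begin{corollary}[finer bounds]\label{cor:fine}
\leavevmode
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item Under ETH, $\lonely_g$ is not in \Ptime{} for $g(n)=n-\lfloor\log n\rfloor^3$.
\item Under SETH, there are no constants $\gamma>0$ and $\eps\in(0,1)$ such that \arc{} can be solved in time
$O(S^\gamma\,\vmax^{1-\eps})$ on inputs of size $S$. This holds already for arcs of the form $[1/N,1-1/N]$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Let $\varphi$ be a 3-CNF formula with $k$ variables and $l$ clauses. Put $\sigma\coloneqq k+l$,
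$n\coloneqq2^{\lceil\sigma^{3/4}\rceil}$ and $s\coloneqq(\log n)^3\geq\sigma^{9/4}$. For large $\sigma$,
\eqref{eq:size} gives $s\geq m$ and $n-s\geq2\max_ib_i$. A polynomial algorithm, applied to $V(I(\varphi),n-s,s)$,
would decide $\varphi$ in time $2^{O(\sigma^{3/4})}$.

(b) Assume that such an algorithm exists. Fix $\omega$ and a number $f$ of blocks; the implied constants below may
depend on both. Given an $\omega$-CNF formula with $k$ variables, use blocks of at most $\lceil k/f\rceil$
variables. By Bertrand's postulate there are primes $p_j$ with
$2^{\lceil k/f\rceil+j-1}<p_j\leq2^{\lceil k/f\rceil+j}$, and they can be found by trial division.
Proposition~\ref{prop:cover} gives an instance $I$ with $P=O(2^{k/f})$ and $B=O(2^k)$. Let $N\coloneqq2P^\omega$
and $V\coloneqq V(I,N,m)$. Then
\[
S\leq2^{\omega k/f}k^{O(1)}\qquad\text{and}\qquad\vmax=2NB=O(2^{k+\omega k/f}).
\]
By Lemma~\ref{lem:key}, the formula is satisfiable iff $V$ gathers in $[1/N,1-1/N]$. Building $V$ and running the
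algorithm takes time $2^{(1-\eps)k+\gamma'\omega k/f}k^{O(1)}$, where $\gamma'$ depends only on $\gamma$. With
$f\geq2\gamma'\omega/\eps$, we solve $\omega$-SAT in time $2^{(1-\eps/2)k}k^{O(1)}$ for every $\omega$, contrary to
SETH.
\end{proof}

\section{Fixed arcs and hardness of approximation}\label{sec:gap}

In Section~\ref{sec:lower} the arc depends on $n$, and the two cases of Lemma~\ref{lem:key} are barely separated.
We now make them almost as different as they can be. We first prove hardness of a finite analogue, in which the
track is $\F_p$ and the runners are linear forms (Lemma~\ref{lem:forms}). We then force real positions to be
nearly rational (Lemma~\ref{lem:rational}), which lets us transfer the result to actual runners.

\paragraph{Known tools.}
An instance of \emph{label cover} over a finite alphabet $\Sigma$ is a bipartite graph with vertex classes $X$ and
$X'$ and at least one edge, together with a map $\pi_{xx'}\colon\Sigma\to\Sigma$ for each edge $xx'$. A labelling
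of the vertices by elements of $\Sigma$ \emph{satisfies} the edge $xx'$ if $\pi_{xx'}$ maps the label of $x$ to the
label of $x'$. We use three theorems.
\begin{enumerate}[label=(T\arabic*),leftmargin=2.8em,itemsep=2pt]
\item\label{t:lc} (The PCP theorem~\cite{AS98,ALMSS98} with parallel repetition~\cite{Raz98}.) For every $\zeta>0$
there are an alphabet $\Sigma$ and a polynomial-time map from 3-CNF formulas to label cover instances over $\Sigma$
with the following property. If the formula is satisfiable, some labelling satisfies all edges. Otherwise, no
labelling satisfies more than a fraction $\zeta$ of them.
\item\label{t:cd} (Cauchy--Davenport.) For a prime $p$ and non-empty $A,A'\subseteq\F_p$, we have
$|A+A'|\geq\min\{p,|A|+|A'|-1\}$.
\item\label{t:et} (Erd\H{o}s--Tur\'an; see~\cite[Cor.~1.1]{Mon94}.) Let $y_1,\dots,y_J\in\R/\Z$ and let $K\geq1$
be an integer. For every arc, the fraction of the $y_j$ lying in it differs from its length by at most
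\[
\frac1{K+1}+3\sum_{q=1}^K\frac1q\,\Big|\frac1J\sum_{j=1}^J\exp(2\pi\mathrm{i}\,qy_j)\Big|.
\]
\end{enumerate}

\paragraph{Runners over a finite field.}
We identify a linear form over $\F_p$ with its vector of coefficients in $\{0,\dots,p-1\}$. Reading off a short
list of labels from a bounded support, as the next proof does, is a standard technique for promise constraint
satisfaction; see Austrin, Guruswami and H\aa stad~\cite{AGH17}.

\begin{lemma}[linear forms]\label{lem:forms}
Let $p\geq5$ be a prime and $1\leq c\leq p-3$. There are a constant $d$ and a polynomial-time map that sends each
3-CNF formula $\varphi$ to a non-empty list $\cL$ of non-zero linear forms over $\F_p$ in $k\geq d$ variables, each
involving fewer than $d$ variables, such that:
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item if $\varphi$ is satisfiable, then some $z\in\F_p^k$ has $L(z)\in\{c,c+1\}$ for all $L\in\cL$;
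\item if $\varphi$ is unsatisfiable, then for every $z\in\F_p^k$ there is an $L\in\cL$ with $L(z)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply~\ref{t:lc} with $\zeta=1/p$, and put $d\coloneqq|\Sigma|+2$. Take a variable $z_{x,a}$ for each vertex
$x\in X\cup X'$ and each $a\in\Sigma$, and add unused variables if there are fewer than $d$. For an edge $xx'$ and
$b\in\Sigma$, let
\[
E_{xx',b}\coloneqq z_{x',b}-\sum_{a\colon\pi_{xx'}(a)=b}z_{x,a}.
\]
The list $\cL$ consists of the forms
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item $\sum_as_az_{x,a}$, for $x\in X$ and $s\in\{c,c+1\}^\Sigma$;
\item $c\sum_az_{x,a}+\mu E_{xx',b}$, for all edges $xx'$, all $b\in\Sigma$ and all $\mu\in\F_p$.
\end{enumerate}
They are non-zero and involve at most $|\Sigma|+1$ variables each.

(a) Take a labelling that satisfies all edges. Let $z_{x,a}=1$ if $a$ is the label of $x$, and $z_{x,a}=0$
otherwise. Then all $E_{xx',b}$ vanish, and every form of $\cL$ has the value $c$ or $c+1$.

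(b) Suppose that no form of $\cL$ vanishes at $z$. Then every $E_{xx',b}$ vanishes at $z$, since otherwise a
suitable $\mu$ would make a form~(ii) vanish. Let $Z_x\coloneqq\{a:z_{x,a}\neq0\}$. For $x\in X$, the values of the
forms~(i) make up the sum of the two-element sets $\{cz_{x,a},(c+1)z_{x,a}\}$ with $a\in Z_x$. This sum does not
contain $0$, so $1\leq|Z_x|\leq p-2$ by~\ref{t:cd}.

For an edge $xx'$ we have $\sum_bz_{x',b}=\sum_az_{x,a}\neq0$, so $Z_{x'}\neq\emptyset$. Moreover,
$Z_{x'}\subseteq\pi_{xx'}(Z_x)$, because the $E_{xx',b}$ vanish. Give each non-isolated $x'\in X'$ a fixed label
from $Z_{x'}$, and each $x\in X$ a uniformly random label from $Z_x$. Every edge is then satisfied with probability
at least $1/(p-2)>\zeta$. So some labelling satisfies more than a fraction $\zeta$ of the edges, and $\varphi$ is
satisfiable.
\end{proof}

\paragraph{Forcing rational positions.}
A form over $\F_p$ has many integer lifts, and they all agree modulo $1$ at points with denominator $p$. So we may
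add lifts without harming case~(a). The following lemma selects a nearly linear number of them, in terms of the
inverse threshold $K$; this is the source of the exponent $1-\eps$.

\begin{lemma}[few lifts suffice]\label{lem:rational}
Fix a prime $p$ and $d\geq1$. There is an integer $C$ such that, given $L\in\{0,\dots,p-1\}^d$ and an integer
$K\geq3$, one can compute in time polynomial in $K$ a set $H\subseteq\N^d$ of at most $CK\log K$ vectors, all
congruent to $L$ modulo $p$, with the following property. If $y\in\R^d$ satisfies $\dist{w\cdot y}\geq2/K$ for all
$w\in H$, then there is an $r\in\Q^d$ such that:
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item the entries of $r$ have denominators at most $pK$, and $|y-r|_\infty<1/(2p^2K^2)$;
\item $w\cdot r\notin\Z$ for every $w\in\Z^d$ with $w\equiv L\pmod p$.
\end{enumerate}
\end{lemma}

\noindent\emph{Idea.} If $y$ is far from all rational points with small denominator, then $w\cdot y$ is almost
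uniformly distributed for a random long lift $w$. If $y$ is near a rational point that violates~(b), then many
short lifts nearly vanish at $y$. In both cases a random lift excludes $y$ with probability $\Omega(1/K)$, and a
greedy choice excludes all such $y$.

\begin{proof}
Put $\eta\coloneqq1/(4dp^2K^2)$, $D_1\coloneqq K$ and $D_2\coloneqq3K^2/\eta$, and let
\[
W_i\coloneqq\big\{L+pu:u\in\{0,\dots,D_i-1\}^d\big\}\qquad(i=1,2).
\]
The entries of the vectors in $W_i$ are less than $pD_i$. Say that $w$ \emph{hits} $y$ if
$\dist{w\cdot y}\leq1/K$. Call $y$ \emph{exposed} if, for $i=1$ or $i=2$, at least a fraction $2^{-d}/K$ of the
vectors in $W_i$ hit $y$. These notions depend only on $y$ modulo $\Z^d$.

\emph{Step 1. If $y$ is not exposed, there are $q\in\{1,\dots,K\}$ and $r\in\frac1{pq}\Z^d$ with
$|y-r|_\infty\leq\eta$.} Otherwise, for every $q\leq K$ some coordinate $j$ has $\dist{pqy_j}>\eta$. The mean of
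$\exp(2\pi\mathrm{i}\,q\,w\cdot y)$ over $w\in W_2$ is a product of $d$ normalised geometric sums. Each has modulus
at most $1$, and the $j$-th has modulus at most $1/(2D_2\dist{pqy_j})\leq1/(6K^2)$. Applying~\ref{t:et} to the arc
$[-1/K,1/K]$, we see that $y$ is hit by at least the fraction
\[
\frac2K-\frac1{K+1}-\frac{3K}{6K^2}\geq\frac1{2K}
\]
of $W_2$. So $y$ is exposed.

\emph{Step 2. If $y$ is not exposed, the point $r$ of Step~1 satisfies~(b).} Suppose that $(L+pu)\cdot r\in\Z$ has
a solution $u\in\Z^d$. The map $u\mapsto pu\cdot r$ induces a homomorphism from $(\Z/q\Z)^d$ to the group
$\frac1q\Z/\Z$ of order $q$, and the solutions form a non-empty fibre of it. Hence they fill at least $q^{d-1}$
classes modulo $q$. Each class has at least $\lfloor K/q\rfloor^d\geq(K/(2q))^d$ members in $\{0,\dots,K-1\}^d$.
So at least a fraction $2^{-d}/q\geq2^{-d}/K$ of the vectors $w\in W_1$ have $w\cdot r\in\Z$. These satisfy
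$\dist{w\cdot y}\leq dpK\eta\leq1/K$, so $y$ is exposed.

\emph{Step 3. Choice of $H$.} Let $\Gamma\coloneqq2dpKD_2$, and list the exposed points of the grid
$\frac1\Gamma\Z^d/\Z^d$. Choose $i\in\{1,2\}$ and then $w\in W_i$ uniformly at random. Each listed point is hit
with probability at least $2^{-d-1}/K$. Therefore, for every set of listed points, some $w\in W_1\cup W_2$ hits at
least this fraction of it. Repeatedly put such a vector into $H$ and delete the points it hits. No point is left
after at most $1+2^{d+1}K\ln(\Gamma^d)=O(K\log K)$ rounds. The grid and the sets $W_i$ have size polynomial in $K$,
so all this can be done by exhaustive search.

\emph{Step 4. Conclusion.} Let $\dist{w\cdot y}\geq2/K$ for all $w\in H$, and choose $y'\in\frac1\Gamma\Z^d$ with
$|y-y'|_\infty\leq1/\Gamma<\eta$. For $w\in H$ we have $|w\cdot(y-y')|\leq dpD_2/\Gamma=1/(2K)$, so no $w\in H$
hits $y'$. Hence $y'$ is not exposed. Steps~1 and~2, applied to $y'$, give a point $r$ with denominators at most
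$pK$ that satisfies~(b), and $|y-r|_\infty<2\eta\leq1/(2p^2K^2)$.
\end{proof}

\begin{construction}[the speed set $V^*(\cL,K,n)$]\label{con:gap}
Let $\cL$ be a list of forms in $k$ variables as in Lemma~\ref{lem:forms}, let $K\geq3$, and let
\[
n\geq n_0(K)\coloneqq C\,|\cL|\,k\,K\lceil\log K\rceil.
\]
For each $L\in\cL$ and each $j\in\{1,\dots,k\}$, choose a set $J(L,j)$ of exactly $d$ coordinates that contains $j$
and the support of $L$. Apply Lemma~\ref{lem:rational} to the restriction of $L$ to $J(L,j)$, and extend the
resulting vectors by zeros to vectors in $\N^k$. Let $F$ be the union of all these sets; then $|F|\leq n$. Enlarge
$F$ to exactly $n$ vectors by adding vectors $L+(p\ell,0,\dots,0)$, for one fixed $L\in\cL$ and $\ell=1,2,\dots$.
Let $\Lambda$ be the largest coordinate sum of a vector in $F$, put $M\coloneqq2p\Lambda$, and define
\[
V^*(\cL,K,n)\coloneqq\{v_w:w\in F\},\qquad v_w\coloneqq\sum_{j=1}^kw_jM^{j-1}.
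\]
\end{construction}

Every $w\in F$ is congruent modulo $p$ to a form of $\cL$, and so it is non-zero. Its entries are the digits of
$v_w$ in base $M$. Thus the $v_w$ are $n$ distinct positive integers, and they can be computed in time polynomial
in $n$. The last step of the construction is the usual approximation of a torus by a long closed line in it;
compare~\cite{GK26}.

\begin{lemma}[transfer]\label{lem:transfer}
Let $\cL$ be obtained from $\varphi$ by Lemma~\ref{lem:forms}, and let $V=V^*(\cL,K,n)$.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item If $\varphi$ is satisfiable, then $V$ gathers in $[c/p,(c+2)/p]$.
\item If $\varphi$ is unsatisfiable, then $\kappa(V)<2/K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take $z\in\{0,\dots,p-1\}^k$ as in Lemma~\ref{lem:forms}(a), and put
$t\coloneqq\sum_{i=1}^kz_i/(pM^{i-1})$. Since $p$ divides $M$, we have $M^{j-1}t\equiv z_j/p+\rho_j$ with
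$0\leq\rho_j\leq1/(M-1)$. Hence $v_wt\equiv w\cdot z/p+w\cdot\rho$ for $w\in F$. Here $w\cdot z$ is congruent to
$c$ or $c+1$ modulo $p$, and $0\leq w\cdot\rho\leq\Lambda/(M-1)\leq1/p$.

(b) Suppose that $\lambda_V(t)\geq2/K$, and put $y_j\coloneqq M^{j-1}t$. Then $\dist{w\cdot y}\geq2/K$ for all
$w\in F$. So Lemma~\ref{lem:rational} gives a rational approximation of $y$ on each set $J(L,j)$. Two different
fractions with denominators at most $pK$ differ by at least $1/(p^2K^2)$. By Lemma~\ref{lem:rational}(a), the
approximations therefore agree on common coordinates. The sets $J(L,j)$ cover all coordinates, so we obtain a
single $r\in\Q^k$. By Lemma~\ref{lem:rational}(b), for all $L$ and $j$,
\begin{equation}\label{eq:nolift}
w\cdot r\notin\Z\quad\text{whenever $w\in\Z^k$ is supported on $J(L,j)$ and $w\equiv L\pmod p$.}
\end{equation}

Write the least common denominator of $r$ as $R=p^\nu R'$ with $p\nmid R'$, and let $z\coloneqq Rr\in\Z^k$. By
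Lemma~\ref{lem:forms}(b), some $L\in\cL$ has $L\cdot z\equiv0\pmod p$. We claim that there are an index $j$ and a
vector $w'\in\Z^k$ supported on $J(L,j)$ such that
\[
w'\equiv L\pmod p\qquad\text{and}\qquad w'\cdot z\equiv0\pmod{p^\nu}.
\]
If $\nu=0$, take $w'=L$ and any $j$. If $\nu\geq1$, then some $z_j$ is not divisible by $p$, by the minimality of
$R$. Choose an integer $\mu$ with $\mu z_j\equiv L\cdot z\pmod{p^\nu}$. Then $p$ divides $\mu$, and subtracting
$\mu$ from the $j$-th entry of $L$ gives the required~$w'$.

Finally, let $a$ be a multiple of $R'$ with $a\equiv1\pmod p$, and put $w\coloneqq aw'$. Then $w\equiv L\pmod p$,
and $R$ divides $w\cdot z$. So $w\cdot r\in\Z$, contradicting~\eqref{eq:nolift}.
\end{proof}

\begin{theorem}[fixed arcs]\label{thm:gap}
Fix rationals $0<\alpha<\beta<1$ and $\eps\in(0,1)$, and a constant $n_1$. There is a polynomial-time map from
3-CNF formulas $\varphi$ to speed sets $V$ with $n\geq n_1$ elements such that:
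\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item if $\varphi$ is satisfiable, then $V$ gathers in $[\alpha,\beta]$;
\item if $\varphi$ is unsatisfiable, then $\kappa(V)<n^{-1+\eps}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose a prime $p\geq3/(\beta-\alpha)$ and let $c\coloneqq\lceil\alpha p\rceil$. Then $p\geq5$, $c\geq1$ and
$c+2<\alpha p+3\leq\beta p<p$. So Lemma~\ref{lem:forms} applies, and $[c/p,(c+2)/p]\subseteq[\alpha,\beta]$. Let
$K\geq\max\{3,n_1\}$ be the least integer with $n_0(K)^{1-\eps}\leq K/2$. Since $n_0(K)=O(|\cL|\,k\,K\log K)$, the
number $K$ is polynomial in $|\cL|\,k$. Output $V^*(\cL,K,n)$ with $n=n_0(K)$. As $2/K\leq n^{-1+\eps}$, both
claims follow from Lemma~\ref{lem:transfer}.
\end{proof}

\paragraph{Consequences.}
An algorithm \emph{approximates $\kappa$ within the factor} $\rho(n)$ if it always returns a number between
$\kappa(V)/\rho(n)$ and $\kappa(V)$. By Proposition~\ref{prop:upper}, returning $1/(2n)$ achieves the factor~$n$.

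\begin{corollary}[approximation]\label{cor:approx}
For every $\eps\in(0,1)$, it is \NP-hard to approximate $\kappa$ within $n^{1-\eps}$. Under ETH, there is a
constant $\gamma$ such that no polynomial algorithm approximates $\kappa$ within $n/(\log n)^\gamma$ for all
large~$n$.
\end{corollary}
\begin{proof}
Use Theorem~\ref{thm:gap} with the arc $[\frac13,\frac23]$ and a positive rational $\eps'<\eps$. The returned
number is at least $n^{-1+\eps}/3$ if $\varphi$ is satisfiable, and less than $n^{-1+\eps'}$ otherwise. For large
$n_1$, these ranges are disjoint.

For the second claim, use the same $p$ and $c$. Let $\sigma$ be the number of variables plus the number of clauses
of $\varphi$, so that $|\cL|\,k\leq\sigma^\nu$ for a constant $\nu$. Take $K\coloneqq2^{\lceil\sqrt\sigma\rceil}$
and $n\coloneqq n_0(K)$. Then $n/K\leq C(\log n)^{2\nu+1}$. By Lemma~\ref{lem:transfer}, the gap of $V^*(\cL,K,n)$
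is at least $\frac13$ if $\varphi$ is satisfiable, and less than $2C(\log n)^{2\nu+1}/n$ otherwise. An
approximation with $\gamma=2\nu+2$ would therefore decide $\varphi$ in time $2^{O(\sqrt\sigma)}$.
\end{proof}

\begin{corollary}[all thresholds]\label{cor:all}
If $3\leq g(n)\leq n-n^\eps$ for some $\eps>0$ and all large $n$, then $\lonely_g$ is \NP-complete.
\end{corollary}
\begin{proof}
We may assume that $\eps$ is rational. Given $\varphi$, compute both $I(\varphi)$ and the list $\cL$ for the arc
$[\frac13,\frac23]$. Choose a polynomially bounded $n$ so large that the bounds on $g(n)$ hold and, with
$K\coloneqq2\lceil\sqrt n\rceil$,
\[
n^\eps\geq m,\qquad\sqrt n\geq2\max_ib_i,\qquad n\geq n_0(K).
\]
If $g(n)\geq\sqrt n$, output $V(I(\varphi),g(n),n-g(n))$ and apply Lemma~\ref{lem:key}. Otherwise
$2/K<1/g(n)\leq\frac13$; then output $V^*(\cL,K,n)$ and apply Lemma~\ref{lem:transfer}. In both cases the output
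has $n$ elements, and its gap is at least $1/g(n)$ iff $\varphi$ is satisfiable.
\end{proof}

We return to the questions of Dumitrescu and Tóth, with rational data and closed arcs. In Questions~4--6 the
runners start at the origin and an arc $A$ is given. Question~4 asks whether all runners are in $A$ at some time,
Question~5 whether this happens at arbitrarily late times, and Question~6 whether from some time on $A$ always
contains a runner. In Question~8, starting points and a length are given, and one asks whether some arc of that
length always contains a runner from some time on.

\begin{corollary}[track runners]\label{cor:track}
Questions~4 and~5 of~\cite{DT} are \NP-complete, already for every fixed arc $[\alpha,\beta]$ with rational
$0<\alpha<\beta<1$. Question~6 is \coNP-complete. Question~8 is \coNP-hard, already for the length $\frac14$ and
runners that start at the origin.
\end{corollary}
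\begin{proof}
The motion is periodic. So Questions~4 and~5 coincide, and ``from some time on'' means ``at all times''.
Question~4 is in \NP{} by Proposition~\ref{prop:upper}. For hardness, use Theorem~\ref{thm:gap} with $\eps=\frac12$
and with $n_1$ so large that $n_1^{-1/2}\leq\min\{\alpha,1-\beta\}$; then in case~(b) the set $V$ does not gather
in $[\alpha,\beta]$.

In Question~6 the answer is no if $0\notin A$. Otherwise it is no iff $V$ gathers in the open arc complementary to
$A$, and Lemma~\ref{lem:witness}(b) provides a certificate. So Question~6 is in \coNP.

Now use Theorem~\ref{thm:gap} with $[\frac13,\frac23]$, $\eps=\frac12$ and $n_1=64$. If $\varphi$ is
unsatisfiable, then $\kappa(V)<\frac18$, so the arc $[-\frac18,\frac18]$ always contains a runner. If $\varphi$ is
satisfiable, then all runners are at the origin at some time, and all are in $[\frac13,\frac23]$ at another. No arc
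of length $\frac14$ contains the origin and meets $[\frac13,\frac23]$, so no such arc always contains a runner.
This proves \coNP-hardness of Questions~6 and~8.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Unless $\Ptime=\NP$, there is no polynomial algorithm for gathering runners in an arc, and the gap of loneliness
cannot even be estimated much better than by the union bound. Hardness persists when the denominator $n+1$ of the
conjectured bound is lowered by only about $n^\eps$ or, under ETH, by about $(\log n)^3$. None of these hardness
results assumes the Lonely Runner Conjecture, and they do not decide it.

Three questions remain. We do not know the complexity of $\lonely_g$ for $g(n)=n$, or of recognising tight sets. We
do not know whether some polynomial algorithm achieves an approximation factor $o(n)$. Finally, our reductions say
nothing about Questions~7 and~9 of~\cite{DT}. The first of these amounts to computing the shifted gap of
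loneliness, for which Blanco, Criado and Santos~\cite{BCS26} give an exact algorithm.

\end{document}
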